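\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\rsphere}{{\mathbb C_\infty}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mconj}{Makienko's Conjecture}

\begin{document}

\title[Lakes of Wada for convergent sequences]{Makienko's conjecture fails for convergent sequences of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{indecomposable continuum, Lakes of Wada, Makienko's conjecture, Julia set, buried point, non-autonomous iteration, parabolic point}

\subjclass[2020]{Primary: 37F10, 37F20; Secondary: 54F15}

\begin{abstract}
Makienko conjectured that a rational Julia set is free of buried points only when the second iterate has a completely invariant Fatou component. A counterexample must have an indecomposable Julia set, and no rational map with such a Julia set is known. We show that both phenomena occur once the map may vary by an amount tending to zero. For an explicit cubic rational map $f$ we find numbers $\mu_n\to1$ such that the Julia set of the sequence $(\mu_nf)$ is an indecomposable continuum and is the boundary of each of its infinitely many Fatou components, none of which is completely invariant. The same construction gives quadratic polynomials converging to $z+z^2$ whose Julia set is an indecomposable continuum. Each example can also be built from only four maps. For the iterates of a single map, both problems remain open.
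\end{abstract}

\maketitle

\section{Introduction}

Let $(R_n)_{n\ge1}$ be a sequence of rational maps of the Riemann sphere $\rsphere$, and put $R_{m,n}=R_n\circ\dots\circ R_{m+1}$ for $0\le m\le n$. The \emph{Fatou set at time $m$}, written $F_m$, is the largest open set on which $\{R_{m,n}\mid n\ge m\}$ is a normal family. Its complement $J_m$ is the \emph{Julia set at time $m$}. We call $F_0$ and $J_0$ the Fatou and Julia sets of the sequence \cite{FS}. For a constant sequence they are the classical sets. In general $R_{m,n}^{-1}(J_n)=J_m$, and $R_{m,n}$ maps each component of $F_m$ onto a component of $F_n$.

A point of a Julia set is \emph{buried} if no Fatou component has it as a boundary point. A Fatou component of a single map is \emph{completely invariant} if it equals its own preimage. For a sequence, the corresponding requirement is that the preimages of a component be connected. The following statement is modelled on a theorem of Abikoff about Kleinian groups.

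\begin{mconj}
If the Julia set of a rational map $R$ has no buried points, then $R^2$ has a completely invariant Fatou component.
\end{mconj}

Qiao \cite{Qiao} proved this when the Julia set is disconnected or locally connected. Curry, Mayer, Meddaugh and Rogers \cite{CMMR} proved that the Julia set of a counterexample is an \emph{indecomposable} continuum, that is, one which is not the union of two proper subcontinua. They repeated a question going back to Mayer and Rogers \cite{MR}: can a rational Julia set be indecomposable at all? A closely related question is whether a Julia set can be a \emph{Lakes of Wada continuum}, the common boundary of three or more of its complementary components; see \cite{Ere,Oku}.

Recent work on rational maps has been restrictive. The Knaster continuum is not a rational Julia set \cite{IPRX}. Neutral fixed points, long the main suspects, are now controlled by a priori bounds in the polynomial case \cite{DL,DLZ}. Lakes of Wada do occur for transcendental entire functions \cite{MRW}, but that construction uses approximation theory and has no counterpart in bounded degree.

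We show that bounded degree is not itself an obstacle. Consider the maps
\[
f_2(w)=\frac{w^2}{w-1},\qquad f_3(w)=3+\frac{w^3}{w^2+2w+2}.
\]
Each has a parabolic fixed point at $\infty$. The substitution $w=-1/z$ turns $\mu f_2$ into the polynomial $\mu^{-1}(z+z^2)$.

\begin{thma}[Indecomposable Julia Sets for Sequences]
There is $\eps_0>0$ with the following property. Let $f$ be $f_2$ or $f_3$, and let $(\eps_j)$ be any sequence in $(0,\eps_0]$. Then there are integers $1=m_1<m_2<\cdots$ and numbers $\mu_1=1$ and
\[
\mu_n\in\{1,\ 1+\eps_j,\ e^{i\eps_j},\ e^{-i\eps_j}\}\qquad(m_j<n\le m_{j+1})
\]
such that the sequence $R_n=\mu_nf$ satisfies the following.
\begin{enumerate}
\item $J_0$ is an indecomposable continuum.
\item $J_0$ is the boundary of every component of $F_0$. In particular it has no buried points.
\item If $f=f_2$, then $F_0$ is connected.
\item If $f=f_3$, then for every $n\ge1$ the preimage under $R_n$ of every component of $F_n$ is disconnected. Hence $F_0$ has infinitely many components, and $J_0$ is a Lakes of Wada continuum.
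\end{enumerate}
\end{thma}

Taking $\eps_j\to0$, we obtain cubic rational maps converging to $f_3$ that violate the analogue of Makienko's conjecture at every time. We also obtain quadratic polynomials converging to $z+z^2$ with an indecomposable Julia set. Taking $\eps_j$ constant, we obtain the same Julia sets as fibers of a semigroup with four generators. The theorem does not settle either problem for a single rational map.

Several ideas in the proof have predecessors. Non-autonomous perturbation of a parabolic point appears in \cite{ABDPR,Viv}, and Comerford and Staniszewski \cite{CS} showed how flexible bounded sequences of quadratic polynomials can be. Producing an indecomposable continuum by ever faster winding is familiar from Handel \cite{Han} and Ch\'eritat \cite{Che}. Our final step is in the spirit of the crosscut criterion of Curry, Mayer and Tymchatyn \cite{CMT}. The new ingredient is Lemma~\ref{lem:draw}, which uses a parabolic point to extend a Fatou component along a prescribed curve while keeping the critical orbit out of that component.

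\section{Main Result}

Throughout this section $f$ is $f_2$ or $f_3$, and $d$ is its degree. Subsection~\ref{part1} collects facts that hold for all small perturbations of $f$. In Subsection~\ref{part2} we draw curves with Fatou components. In Subsection~\ref{part3} we use this to wind the components around the accumulated critical values. Subsection~\ref{part4} draws the topological conclusions.

\subsection{The Maps and Their Perturbations}\label{part1}

We have
\begin{align*}
f_2(w)&=w+1+\frac1{w-1}, & f_2'(w)&=\frac{w(w-2)}{(w-1)^2},\\
f_3(w)&=w+1+\frac{2w+4}{w^2+2w+2}, & f_3'(w)&=\frac{w^2(w^2+4w+6)}{(w^2+2w+2)^2}.
\end{align*}
These formulas give the three properties that we use.
\begin{enumerate}
\item[(F1)] $f(w)=w+1+O(1/w)$ as $w\to\infty$.
\item[(F2)] There is a critical point $c$ of local degree $d$ whose value $v$ is positive, and $f(x)\ge x+1$ for real $x\ge v$. (For $f_2$, $c=2$ and $v=4$. For $f_3$, $c=0$ and $v=3$.)
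\item[(F3)] The other critical points are simple, and they are exactly the finite fixed points. (They are $0$ for $f_2$, and $-2\pm i\sqrt2$ for $f_3$.)
\end{enumerate}
The letter $a$ always denotes one of the points in (F3).

Fix $C$ and $\rho>v$ with $C/\rho\le1/4$ such that $f$ has an inverse branch $g$ on $\{|w|\ge\rho\}$ fixing $\infty$, and
\begin{equation}\label{eq:near}
|f(w)-w-1|\le\frac C{|w|},\qquad |g(w)-w+1|\le\frac C{|w|}\qquad(|w|\ge\rho).
\end{equation}
Write $g_\mu(w)=g(w/\mu)$; this is an inverse branch of $\mu f$. Put
\[
H=\{\Re w<-2\rho\},\qquad S=\{|w|>4\rho,\ |\arg(-w)|<\pi/4\}.
\]
Then $S\subset H$, and $g(S)\subset S$ by \eqref{eq:near}.

\begin{lem}\label{lem:ray}
For each $a$ there is a curve $\gamma_a:\mathbb R\to\mathbb C$ with $f(\gamma_a(s))=\gamma_a(s-1)$, such that $\gamma_a(s)\to a$ as $s\to-\infty$ and $\gamma_a(s)/s\to-1$ as $s\to+\infty$.
\end{lem}

\begin{proof}
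The immediate basin of $a$ contains no other critical point, so $f$ is conformally conjugate there to $z^2$ on the unit disk \cite{Mil}. Let $\gamma_a(s)$ correspond to $\exp(-2^{-s})$. As $s\to+\infty$, the arcs $\gamma_a([s,s+1])$ have bounded hyperbolic length and leave every compact subset of the basin. Their spherical diameters therefore tend to zero, and every accumulation point is a fixed point in the Julia set of $f$. The only such point is $\infty$. Hence $\gamma_a(s+1)=g(\gamma_a(s))$ for large $s$, and the last assertion follows from \eqref{eq:near}.
\end{proof}

After shifting the parameter, we may assume that $\gamma_a(s)\in S$ and $\gamma_a(s+1)=g(\gamma_a(s))$ for all $s\ge0$. For $\mu$ near $1$, the path
\[
\alpha_{a,\mu}(s)=\gamma_a(s)+s\bigl(g_\mu(\gamma_a(0))-\gamma_a(1)\bigr),\qquad 0\le s\le1,
\]
runs from $\gamma_a(0)$ to $g_\mu(\gamma_a(0))$.

Choose round open disks $D_a$ centered at the points $a$, with disjoint closures, such that $f$ maps $\overline{D_a}$ into the concentric disk of one third the radius. Let $\DD$ be their union. Call $\mu$, and the map $\mu f$, \emph{admissible} if $|\mu-1|\le\eps_0$. We take $\eps_0\le\min\{\pi/12,1/(4\rho)\}$ so small that the following hold for some integer $k$ and all admissible $\mu$.
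\begin{enumerate}
\item[(A1)] $\mu f$ maps $\overline{D_a}$ into the concentric disk of half the radius.
\item[(A2)] $\alpha_{a,\mu}$ lies in $S$. Every composition of $k$ admissible maps sends $\alpha_{a,\mu}$ and $\gamma_a((-\infty,0])$ into $D_a$.
\item[(A3)] For $x\in[v,4\rho]$, the points $\mu x,f(\mu x),\dots,f^k(\mu x)$ lie in a fixed compact subset of $\mathbb C$ free of poles of $f$, and $\Re f^k(\mu x)>2\rho$.
\item[(A4)] The preimage of any point outside $\DD$ under any composition of $k$ admissible maps contains three points whose mutual spherical distances exceed a fixed positive constant.
\end{enumerate}
Each condition holds for $\mu=1$ when $k$ is large, and persists by compactness. For (A4), recall that an exceptional point of $f$ is a superattracting periodic point, and so lies in $\DD$. Since $\eps_0\le1/(4\rho)$, we also have
\begin{equation}\label{eq:half}
g_\mu(H)\subset H\qquad\text{for real }\mu\in[1,1+\eps_0].
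\end{equation}

From now on $R_n=\mu_nf$, with every $\mu_n$ admissible. Define
\[
B_n^a=\bigcup_{n'\ge n}R_{n,n'}^{-1}(D_a),\qquad V_n=\{R_{i,n}(\mu_iv)\mid 1\le i\le n\}.
\]
The components of the open sets $B_n^a$ will be called \emph{lakes}. Let $U_n^a$ be the lake containing $D_a$. By (A2), it contains $\gamma_a(0)$ and all the paths $\alpha_{a,\mu}$. The critical values of $R_n$ are $\mu_nv\in V_n$ and the points $\mu_na\in D_a$.

\begin{lem}\label{lem:blowup}
For every $n$ and $a$ we have $J_n=\bd B_n^a$. If an open set $O$ meets $J_n$, then $R_{n,n'}(O)\supset\rsphere\setminus\DD$ for all large $n'$.
\end{lem}

\begin{proof}
By Montel's theorem, $F_n$ contains $B_n^a$ and every open set disjoint from $B_n^a$. Thus $J_n\subset\bd B_n^a$.

Let $O$ be a connected open set containing a point $z\in\bd B_n^a$. We claim that no subsequence of $(R_{n,n'})$ converges locally uniformly on $O$. By (A1) and the Schwarz lemma, the limit would be constant on an open subset of $O\cap B_n^a$, with value in $D_a$. It would then be constant on $O$, and $z$ would lie in the open set $B_n^a$, which it does not. This proves the claim, and gives $\bd B_n^a\subset J_n$.

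Finally, suppose that $R_{n,n'}(O)$ omits a point outside $\DD$ for infinitely many $n'$. By (A4), the maps $R_{n,n'-k}$ then omit three uniformly separated points on $O$. They form a normal family, contradicting the claim.
\end{proof}

In particular, every lake is a Fatou component.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item If $V_n\cap\DD=\emptyset$ for all $n$, then every lake is simply connected.
\item Let $E$ and $E'$ be Jordan domains with $V_m\subset E'$, $\overline{E'}\subset E$ and $\overline E\cap\overline\DD=\emptyset$. Put $A=\overline E\setminus E'$. Then $R_{0,m}^{-1}(A)$ is a closed annulus covering $A$. Its two complementary components are the preimages of those of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The only critical value of $R_n$ in $B_n^a$ is $\mu_na$. If a simply connected domain contains at most one critical value, then each component of its preimage is simply connected. Hence so is each component of $R_{n,n'}^{-1}(D_a)$. Every lake is an increasing union of such components.

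(2) The only critical value of $R_m$ in $\overline E$ is $\mu_mv$. It lies in $E'$ and has a single preimage. So $R_m^{-1}(E)$ and $R_m^{-1}(E')$ are Jordan domains. By (A1) they satisfy the same hypotheses at time $m-1$, and we conclude by induction.
\end{proof}

\subsection{Drawing a Curve with a Lake}\label{part2}

Near $\infty$, a map $\nu f$ with $|\nu|=1$ is almost a Euclidean motion. In suitable moving coordinates, distant points are therefore almost at rest, while the region in which $f$ is far from a translation travels along a path that we may choose. The lakes stretch along the part of the path that lies ahead, and the critical values are left on the part that lies behind.

\begin{lem}[Drawing Lemma]\label{lem:draw}
Let $0<\eps\le\eps_0$. Let $\sigma:[0,L]\to\mathbb C$ be a simple polygonal arc, parametrized by arc length, whose first edge runs from $0$ to a point $-s_0<0$ and which turns through an angle $\pm\eps$ at each interior vertex. Suppose that $\sigma$ misses the interval $(0,\delta_0]$, where $\delta_0>0$, and let $\eta,\rho_1>0$.

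For every large $\Lambda$ there are $\nu_1,\dots,\nu_T\in\{1,e^{i\eps},e^{-i\eps}\}$, where $T=\lfloor\Lambda L\rfloor$, such that the following hold for every admissible sequence with $\mu_{n+t}=\nu_t$ for $1\le t\le T$.
\begin{enumerate}
\item For each $a$ there is a path $\beta:[0,T]\to U_n^a$ that agrees with $\gamma_a$ on $[0,\Lambda s_0-2]$ and satisfies
\[
\beta(s)=\Lambda\sigma(s/\Lambda)+O(\log\Lambda)\qquad\text{uniformly in }s.
\]
\item Suppose that each point of $V_n$ either lies in $[v,\delta_0\Lambda]$ or is at distance at least $\eta\Lambda$ from $\Lambda\sigma$. Then $V_{n+T}\subset[v,\infty)\cup\{|w|>\rho_1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We count time from $n$. Implied constants may depend on $\sigma$, $\delta_0$ and $\eta$, but not on $\Lambda$. Using one-sided derivatives at the vertices, put
\[
u_t=-\sigma'(t/\Lambda),\qquad \nu_t=u_{t-1}/u_t,\qquad p_t=-(u_0+\dots+u_{t-1}).
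\]
Then $p_t=\Lambda\sigma(t/\Lambda)+O(1)$. Call a step $t$ with $\nu_t\ne1$ a \emph{turn}.

The \emph{position} of a point $w$ at time $t$ is $\xi=p_t+u_tw$. Thus $|w|=|\xi-p_t|$, and $\xi=w$ at time $0$. If $\xi'$ is the position of $\nu_{t+1}f(w)$ at time $t+1$, then
\begin{equation}\label{eq:drift}
\xi'-\xi=u_t\bigl(f(w)-w-1\bigr).
\end{equation}
We follow orbits forward by the maps $\nu_tf$ and backward by the branches $g_{\nu_t}$.

\smallskip
\emph{Far points.} Fix $\kappa>0$. Suppose that the position of a point is at distance at least $\kappa\Lambda$ from all the $p_t$ still to be met, in the chosen direction of time. While this distance remains above $\kappa\Lambda/2$, each step moves the position by $O(1/\Lambda)$, by \eqref{eq:near} and \eqref{eq:drift}. There are at most $\Lambda L$ steps. So for large $\Lambda$ the position moves by $O(1)$ in total, and $|w|\ge\kappa\Lambda/2$ throughout.

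\smallskip
\emph{Near points.} Let $\delta$ be a third of the length of the shortest edge, and put $\tau=\lfloor\delta\Lambda\rfloor$. Any $\tau+1$ consecutive steps contain at most one turn. Since $\sigma$ is simple, there is $\kappa>0$ such that, for large $\Lambda$,
\begin{equation}\label{eq:simple}
|p_s-p_t|\ge2\kappa\Lambda\ \ (|s-t|\ge\tau),\qquad
\operatorname{dist}\bigl(p_s,[0,\delta_0\Lambda]\bigr)\ge2\kappa\Lambda\ \ (s\ge\tau).
\end{equation}

Follow a point of $S$ backward for at most $\tau$ steps. Until the turn it stays in $S$. The rotation at the turn leaves $|\arg(-w)|\le\pi/3$, so that $-\Re w\ge|w|/2>2\rho$. Each application of $g$ increases $-\Re w$ by at least $3/4$. So all the branches are defined, and $|w|\ge\max\{2\rho,3i/8\}$ after $i$ steps. By \eqref{eq:near} and \eqref{eq:drift}, the position moves by $O(\log\Lambda)$.

Now follow a real point $x\ge v$, or a critical value $\nu_tv$, forward for at most $\tau$ steps. Until the turn it is real and increases by at least $1$ per step. The turn replaces a real number $x'\ge v$ by $\nu x'$. If $x'>4\rho$, then $\Re(\nu x')\ge x'/2>2\rho$. Otherwise (A3) brings the point into $\{\Re w>2\rho\}$ in $k$ steps. From then on $\Re w$ increases by at least $3/4$ per step. Again the position moves by $O(\log\Lambda)$.

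\smallskip
\emph{Proof of (1).} For integers $0\le t<T$ and for $0\le s\le1$, put
\[
\beta(t+s)=g_{\nu_1}\circ\dots\circ g_{\nu_t}\bigl(\alpha_{a,\nu_{t+1}}(s)\bigr).
\]
At time $t$, the point $\alpha_{a,\nu_{t+1}}(s)$ lies in $S$ and has position $p_t+O(1)$. After $\min\{t,\tau\}$ backward steps its position is $p_t+O(\log\Lambda)$. If steps remain, it is now a far point by \eqref{eq:simple}. Hence $\beta(t+s)$ is defined and equals $p_t+O(\log\Lambda)$.

The pieces of $\beta$ fit together because $\alpha_{a,\mu}$ ends at $g_\mu(\gamma_a(0))$. The path lies in $B_n^a$ by (A2) and starts at $\gamma_a(0)$, so it lies in $U_n^a$. It agrees with $\gamma_a$ until the first turn.

\smallskip
\emph{Proof of (2).} Points of $V_n$ at distance at least $\eta\Lambda$ from $\Lambda\sigma$ are far points from the start. Points of $[v,\delta_0\Lambda]$ become far points after $\tau$ steps, by \eqref{eq:simple}. A critical value $\nu_tv$ has position $p_t+O(1)$ at time $t$. If $t\le T-\tau$, it too becomes a far point after $\tau$ steps. All these points end with $|w|>\rho_1$ when $\Lambda$ is large. If $t>T-\tau$, then there is no turn from step $t$ on, and the point ends in $[v,\infty)$.
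\end{proof}

\subsection{Winding the Lakes around the Critical Values}\label{part3}

Let $0<\eps\le\eps_0$, $\mu=1+\eps$ and $h=\mu f$. Then $\infty$ is an attracting fixed point of $h$. Its immediate basin $W_\eps$ contains a critical point, which by (A1) must be $c$. As $c$ has local degree $d$, the domain $W_\eps$ is completely invariant. It contains $[v,\infty)$ and a neighborhood of $\infty$, and it misses $\overline\DD$. The map $h$ is hyperbolic, so the union of $W_\eps$ and the iterated preimages of $\DD$ under $h$ is dense.

The limit $\Phi=\lim\mu^{-b}h^b$ is a meromorphic function on $W_\eps$ without zeros, and $\Phi\circ h=\mu\Phi$. Moreover $\Phi(w)/w\to1$ as $w\to\infty$; this is Koenigs' theorem \cite{Mil}. Let $E(r)$ be the component of $\{|\Phi|>r\}$ containing $\infty$. These domains are relatively compact in $W_\eps$ and exhaust it as $r\to0$. The map $h$ sends $E(r)$ properly onto $E(\mu r)$.

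Suppose that $[r,r']$ contains none of the positive numbers $\mu^i\Phi(\mu v)$, $i\in\mathbb Z$. Pull back from a neighborhood of $\infty$, recalling that $h$ has only one critical value in $W_\eps$. We see that $E(r)$ and $E(r')$ are Jordan domains, and that $\Phi$ maps the annulus $\overline{E(r)}\setminus E(r')$ onto $\{r\le|\zeta|\le r'\}$ as a finite covering.

If a closed annulus covers a round one, we call the lifts of the radii its \emph{radial segments}, and we measure winding in it by the lifted angular coordinate.

\begin{prop}\label{prop:stage}
Let $\eps,\eps'\in(0,\eps_0]$, let $j\ge1$, and let $O$ be a non-empty open set. Suppose that admissible $\mu_1,\dots,\mu_m$ are given, with $m\ge1$ and $V_m\subset W_\eps$. Then we can append terms from $\{1,1+\eps,e^{i\eps},e^{-i\eps}\}$, up to a time $m'>m$, so that $V_{m'}\subset W_{\eps'}$. Moreover, there is a closed annulus $A$, disjoint from $\DD$, such that the following hold for every admissible continuation.
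\begin{enumerate}
\item $\widetilde A=R_{0,m}^{-1}(A)$ is an annulus as in Lemma~\ref{lem:lift}(2), and its radial segments have spherical diameter less than $1/j$.
\item For each $a$, the set $U_m^a\cap A$ contains a path every lift of which winds more than twice around $\widetilde A$.
\item For each $a$, both components of $\rsphere\setminus A$ contain a point of $B_m^a$ and a point whose orbit meets some $V_n$.
\item $O$ meets a lake at time $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$, $h$, $\Phi$ and $E(r)$ be as above.

\smallskip
\emph{The annulus.} Choose a disk $O'$ with $\overline{O'}\subset W_\eps$. If $R_{0,m}(O)$ meets $W_\eps$, take $O'\subset R_{0,m}(O)$. Choose $r<r'$ as above, so small that $E(r')\supset V_m\cup\overline{O'}$, and put $A=\overline{E(r)}\setminus E(r')$. By Lemma~\ref{lem:lift}(2), $\widetilde A$ is an annulus, and
\[
\Phi\circ R_{0,m}:\widetilde A\to\{r\le|\zeta|\le r'\}
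\]
is a covering of some degree $N$. Moving $r'$ close to $r$, while keeping the inclusion above, we obtain (1).

\smallskip
\emph{The curve.} The set
\[
Z=\Phi(V_m)\cup\{\mu^{-i}\Phi(\mu v)\mid i\ge1\}
\]
accumulates only at $0$. It misses both the annulus $\{r\le|\zeta|\le r'\}$ and the segment $[-r',0]$. Hence there is a simple arc $\sigma$ in $\mathbb C\setminus Z$ that
\begin{enumerate}
\item[(i)] runs straight from $0$ to a point $-s_0$ with $r<s_0<r'$,
\item[(ii)] then winds $2N+1$ times around $0$ inside $\{r<|\zeta|<r'\}$, and
\item[(iii)] ends in the open set $\Phi(O')\subset\{|\zeta|>r'\}$.
\end{enumerate}
We may take $\sigma$ to be polygonal, as in Lemma~\ref{lem:draw}. To do so, start with a smooth arc and replace it by a fine zigzag between those directions, among the integer multiples of $\eps$, that are nearest to its tangent.

Choose $\delta_0>0$ so that $\sigma$ misses $(0,\delta_0]$. Choose $\eta>0$ less than half the distance from $\sigma$ to $\Phi(V_m)\cup(Z\cap[\delta_0,\infty))$. Choose $\rho_1$ with $\{|w|>\rho_1\}\subset W_{\eps'}$.

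\smallskip
\emph{The new terms.} Let $b$ be large, and put $n=m+b$ and $\Lambda=\mu^b$. Append $b$ terms equal to $\mu$, followed by the terms $\nu_1,\dots,\nu_T$ of Lemma~\ref{lem:draw}. Put $m'=n+T$.

The set $V_n$ consists of $h^b(V_m)$ and the real points $h^{b-i}(\mu v)\ge v$, for $1\le i\le b$. As $b\to\infty$,
\[
\Lambda^{-1}h^b(V_m)\to\Phi(V_m),\qquad \Lambda^{-1}h^{b-i}(\mu v)\nearrow\mu^{-i}\Phi(\mu v).
\]
The second convergence is monotone because $h(x)\ge\mu x$ on $[v,\infty)$. So the hypothesis of Lemma~\ref{lem:draw}(2) holds for large $b$, and $V_{m'}\subset W_{\eps'}$.

\smallskip
\emph{Proof of (2).} Let $\beta$ be the path in $U_n^a$ given by Lemma~\ref{lem:draw}(1). Put $q=\beta(\Lambda s_0-2)$ and $q'=g_\mu^b(q)$. The point $q$ lies on $\gamma_a$, and $q/\Lambda\to-s_0$.

First we show that $q'\in U_m^a$. Let $m<i\le n$, and suppose that a point is joined to $\gamma_a(0)$ by a path in $H\cap B_i^a$. Apply $g_\mu$ and add the path $\alpha_{a,\mu}$. By \eqref{eq:half} and (A2), the image point is joined to $\gamma_a(0)$ in $H\cap B_{i-1}^a$. We start with $q$ and the path $\gamma_a$, and apply this $b$ times.

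Next we show that $q'\in A$. For large $b$, the horizontal half-line from $q$ to $-\infty$ lies in $H\cap\{|\Phi|>\Lambda r\}$. Its image under $g_\mu^b$ joins $q'$ to $\infty$ within $\{|\Phi|>r\}$, so $q'\in E(r)$. Also $|\Phi(q')|=|\Phi(q)|/\Lambda<r'$, so $q'\notin E(r')$.

Let $\beta'$ be the part of $\beta$ that starts at $q$ and follows the winding part (ii) of $\Lambda\sigma$. For large $b$ it lies in the annulus $h^b(A)=\overline{E(\Lambda r)}\setminus E(\Lambda r')$. Lift it from $q'$ by the covering $h^b:A\to h^b(A)$. The lift is a connected subset of $A\cap B_m^a$ containing $q'$, so it lies in $U_m^a$. Its image under $\Phi$ is $\Lambda^{-1}\Phi(\beta')$, which winds more than $2N$ times around $0$ when $b$ is large. Hence every further lift to $\widetilde A$ winds more than twice.

\smallskip
\emph{Proof of (3) and (4).} Since $\Lambda^{-1}h^b\to\Phi$ on $O'$, for large $b$ the set $\Lambda^{-1}h^b(O')$ contains a fixed neighborhood of the endpoint of $\sigma$. So $\beta$ ends in $h^b(O')$, and $O'$ meets $B_m^a$. Thus $E(r')$ meets $B_m^a$, and it also contains $V_m$.

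The other component of $\rsphere\setminus A$ contains $D_a$ and a neighborhood of the Julia set of $h$. It therefore contains a point $x$ with $h^i(x)=\mu v$ for some $i\ge1$. If $b\ge i$, then $R_{m,m+i}(x)\in V_{m+i}$. This proves (3).

If $R_{0,m}(O)$ meets $W_\eps$, then (4) follows from $O'\subset R_{0,m}(O)$. Otherwise some point of $R_{0,m}(O)$ is mapped into $\DD$ by $h^b$ for all large $b$, and (4) follows again.
\end{proof}

\subsection{The Topology of the Julia Set}\label{part4}

\begin{proof}[Proof of the Theorem]
Let $O_1,O_2,\dots$ be a base of non-empty open sets for $\rsphere$. Start with $m_1=1$ and $\mu_1=1$, so that $V_1=\{v\}\subset W_{\eps_1}$. Apply Proposition~\ref{prop:stage} successively for $j=1,2,\dots$, with $m=m_j$, $\eps=\eps_j$, $\eps'=\eps_{j+1}$ and $O=O_j$, and put $m_{j+1}=m'$. This defines the sequence and annuli $A_j$ and $\widetilde A_j$.

Each $V_{m_j}$ misses $\DD$, and $\DD$ is forward invariant. So no point of any $V_n$ lies in a lake, and every lake is simply connected by Lemma~\ref{lem:lift}(1). By Proposition~\ref{prop:stage}(4), the lakes at time $0$ have dense union. They are Fatou components, so they are all the components of $F_0$. It follows that the lakes at time $n$ are all the components of $F_n$. By Proposition~\ref{prop:stage}(3) and Lemma~\ref{lem:blowup},
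\begin{equation}\label{eq:sides}
J_{m_j}\text{ meets both components of }\rsphere\setminus A_j.
\end{equation}

We record two facts about large $j$.

\smallskip
(a) \emph{An open set $O$ meeting $J_0$ contains a radial segment of $\widetilde A_j$ for all large $j$.} Take an open set $O''$ meeting $J_0$ with $\overline{O''}\subset O$. By Lemma~\ref{lem:blowup}, $R_{0,m_j}(O'')\supset A_j$ for large $j$. So $O''$ meets $\widetilde A_j$, whose radial segments have diameter less than $1/j$.

\smallskip
(b) \emph{A lake $U$ at time $0$ contains a path winding more than twice around $\widetilde A_j$ for all large $j$.} For some $a$ and all large $j$, the map $R_{0,m_j}$ sends $U$ onto $U^a_{m_j}$. Lift the path of Proposition~\ref{prop:stage}(2) from a point of $U$.

\smallskip
The path in (b) meets every radial segment. So, by (a), every lake $U$ meets every open set that meets $J_0$. Hence $\bd U=J_0$, which is (2). Since $U$ is simply connected, $J_0$ is a continuum.

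To prove (1), let $K\subset J_0$ be a subcontinuum with interior in $J_0$. By Lemma~\ref{lem:blowup}, $R_{0,m_j}(K)=J_{m_j}$ for large $j$. By \eqref{eq:sides}, $K$ then meets both complementary components of $\widetilde A_j$. So $K$ contains a continuum $K'\subset\widetilde A_j$ meeting both boundary curves.

Suppose that $K'$ misses some radial segment, and cut $\widetilde A_j$ along that segment. In the resulting rectangle, $K'$ joins the top to the bottom. A path as in (b) contains a subpath joining the left side to the right side. These two sets intersect, which is impossible because one lies in $J_0$ and the other in $F_0$. Therefore $K$ meets every radial segment of $\widetilde A_j$ for all large $j$. By (a), $K$ is dense in $J_0$, so $K=J_0$. Thus every proper subcontinuum of $J_0$ is nowhere dense in $J_0$, and $J_0$ is indecomposable.

If $f=f_2$, then $0$ is the only preimage of $0$ under $R_{0,n}$. So $R_{0,n}^{-1}(U_n^0)$ is connected for every $n$, and there is only one lake at time $0$. This is (3).

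Finally, let $f=f_3$. A component of $F_n$ is a simply connected lake. The only critical value of $R_n$ that it can contain is one of the points $\mu_na$, and over that value there is a single simple critical point. A connected branched cover of degree $3$ of a disk has at least two critical points, counted with multiplicity. So the preimage of the lake is disconnected. Consequently $F_0$ has at least $2^n$ components for every $n$, which proves (4).
\end{proof}

\section{Conclusions}

Holomorphic dynamics of bounded degree can produce an indecomposable Julia set. It can also produce a Julia set with neither buried points nor a completely invariant component. Both happen arbitrarily close to maps as simple as $z+z^2$ and $f_3$. Any proof of Makienko's conjecture, or of the decomposability of rational Julia sets, must therefore use that the same map is applied at every step. Convergence of the maps is not enough.

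The construction shows where the difference enters. The terms $1+\eps_j$ make $\infty$ attracting for a while, which gathers all earlier critical values into one disk. Later $\infty$ is neutral again, and the lakes enter that region and wind around the disk. For a single map, a disk attracted to a fixed point stays in one Fatou component, so this step has no direct analogue. We have found no substitute for it, and the original problem stands.

\begin{ques}[\cite{MR,CMMR}]
Is there a rational map whose Julia set is an indecomposable continuum?
\end{ques}

In our sequences every stage contributes at least a full revolution to the sum of the turning angles. So $\sum|\mu_n-1|$ diverges, even when $\mu_n\to1$. This suggests an intermediate problem.

\begin{ques}
Can a sequence of rational maps converging to a fixed map with summable errors have an indecomposable Julia set?
\end{ques}

We used Lemma~\ref{lem:draw} only to draw spirals, although it draws crooked arcs equally well.

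\begin{ques}
Can the Julia set of a convergent sequence of quadratic polynomials be a pseudo-arc?
\end{ques}

\end{document}
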